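\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ra}[1]{\overrightarrow{#1}}
\newcommand{\la}[1]{\overleftarrow{#1}}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{The average degree that forces $k$ independent paths between two vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the average degree needed to force two vertices of a graph to be joined by $k$ independent paths is $(8-4\sqrt3+o(1))\,k$. This solves, asymptotically in~$k$, an extremal problem of Bollob\'as and Erd\H os from 1962. They had conjectured the value~$k$. Their conjecture was disproved in the 1970s, by examples of average degree $k+O(1)$.

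The same average degree forces a set of linearly many vertices every two of which are joined by $k$ independent paths. Our proof applies a charging argument, along a greedily built chain of separations, to the counting of edges.
\end{abstract}

\section{Introduction}

A graph with many edges must be well connected somewhere. How many edges this takes depends on the kind of connectivity we ask for. Mader~\cite{Mader72} showed that an average degree of~$4k$ forces a $k$-connected subgraph. Carmesin, Diestel, Hamann and Hundertmark~\cite{CDHH} studied the corresponding question for $k$-blocks, whose vertices need to be inseparable only in the ambient graph.

An older question of this kind asks for just two well connected vertices. A \emph{$k$-rail} is a union of $k$ independent paths with the same two ends. Let $f_k(n)$ be the greatest number of edges in a graph on $n$ vertices that contains no $k$-rail. Taking disjoint unions shows that $f_k$ is superadditive, so we may define
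\[
 c_k:=\lim_{n\to\infty} f_k(n)/n=\sup_n f_k(n)/n .
\]
The problem of determining $f_k$ goes back to Bollob\'as and Erd\H os~\cite{BE}; see also \cite[Ch.~I]{BollobasBook}. They conjectured that the connected graphs whose blocks are copies of~$K_k$ are extremal, which would give $c_k=k/2$.

This is true for $k\le4$, the case $k=4$ being due to Bollob\'as~\cite{Bollobas66}. Mader~\cite{Mader73a} proved that it is true for all~$k$ if the paths are only required to be edge-disjoint. For independent paths, however, the conjecture was disproved by Leonard~\cite{Leonard} for $k=5$, and by Mader~\cite{Mader73a} for larger~$k$. S\o rensen and Thomassen~\cite{ST} showed that $c_5=8/3$, and they found the lower bound in
\begin{equation}\label{e:old}
 \frac{k(k-1)-2}{2k-3}\ \le\ c_k\ \le\ k-1 .
\end{equation}
The upper bound holds because every graph of minimum degree at least~$k$ contains a $k$-rail, which is another theorem of Mader~\cite{Mader73b}. The lower bound in~\eqref{e:old} exceeds $k/2$ by less than~$1/4$, so it leaves room for the original conjecture to be asymptotically correct. We know of no earlier result that decides this, or that determines the leading term of~$c_k$.

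Our first result finds that leading term. It is neither of those in~\eqref{e:old}. Throughout this paper let
\[
 \gamma:=4-2\sqrt3=0.5358\ldots
\]

\begin{theorem}\label{t:rails}
We have $c_k=(\gamma+o(1))\,k$ as $k\to\infty$. Moreover, $c_k\ge\gamma k-1$ for every $k\ge2$.
\end{theorem}

The graphs for the lower bound are easy to describe. Take copies of~$K_k$, every two of which share one vertex and no three of which share any, and delete all the edges between shared vertices. The best number of copies turns out to be about $(2-\sqrt3)k$.

Most of our work goes into the upper bound, which we obtain in a stronger form. Call a set of vertices \emph{$k$-joined} if every two of its vertices are the ends of a $k$-rail. No set of fewer than $k$ other vertices separates two vertices of such a set, so the following theorem brings us some way from rails towards blocks.

\begin{theorem}\label{t:sets}
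For every $\eps>0$ there is a $\beta>0$ such that, for all positive integers $k$ and~$n$, every graph with $n$ vertices and more than $(\gamma+\eps)kn$ edges contains a $k$-joined set of more than $\beta k$ vertices.
\end{theorem}

Theorem~\ref{t:rails} can also be read as a relation between two graph invariants. Write $d(G)$ for the average degree of~$G$, and $\bar\kappa(G)$ for its \emph{maximum local connectivity}, the greatest $k$ such that $G$ contains a $k$-rail.

\begin{corollary}\label{c:invariants}
As $d(G)\to\infty$,
\[
 \bar\kappa(G)\ \ge\ \Big(\frac{2+\sqrt3}{4}-o(1)\Big)\,d(G),
\]
and the constant $(2+\sqrt3)/4=0.933\ldots$ is best possible.
\end{corollary}

These results are asymptotic: we do not determine $c_k$ exactly for any $k\ge 6$.

A graph without a $k$-rail has many separations of order~$<k$, but they may cross in arbitrary ways. Diestel, Eberenz and Erde~\cite{DEE} faced a similar difficulty when they extended the tangle-tree duality of Diestel and Oum~\cite{DO} to blocks and profiles. They overcame it by uncrossing arbitrary sets of separations, and by admitting all the shifts of the results. Two steps in our proof resemble these operations. We build a chain of separations greedily, admit the shift of every given separation as a candidate at every step, and estimate what that shift is worth by uncrossing the given separation with the chain. To reach a situation in which this can be done we borrow the `dense spots', and their local regularisation, from the sparse decomposition of Hladk\'y, Koml\'os, Piguet, Simonovits, Stein and Szemer\'edi~\cite{HKPSSS}, which in turn builds on work of Ajtai, Koml\'os, Simonovits and Szemer\'edi.

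Section~\ref{s:background} collects what we need about separations and regular pairs. In Section~\ref{s:cross} we prove an inequality for arbitrary families of separations, which is where the constant~$\gamma$ comes from. In Section~\ref{s:force} we apply it to prove Theorem~\ref{t:sets}. Section~\ref{s:density} contains the construction, and the proofs of Theorem~\ref{t:rails} and Corollary~\ref{c:invariants}.

All graphs are finite and simple, and our terminology follows~\cite{DiestelBook}.

\section{Background Material}\label{s:background}

\subsection{Uncrossing and shifting}

We write $e(G)$ for the number of edges of a graph $G=(V,E)$. For $X\subseteq V$ let $N(X)$ be the set of vertices outside~$X$ that have a neighbour in~$X$, and let $N[X]:=X\cup N(X)$.

An (oriented) \emph{separation} of $G$ is a pair $(A,B)$ of sets with union~$V$ such that no edge joins $A\sm B$ to $B\sm A$. Its \emph{order} is $|A\cap B|$, and its \emph{inverse} is $(B,A)$. Any two separations have the \emph{corners}
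\[
 (A,B)\vee(C,D):=(A\cup C,B\cap D),\qquad (A,B)\wedge(C,D):=(A\cap C,B\cup D),
\]
which are again separations. Every set $R\subseteq V$ defines a separation $\ra{s_R}:=(N[R],V\sm R)$ of order $|N(R)|$, whose inverse we denote by~$\la{s_R}$.

Given two sets $R,U\subseteq V$, we shall be interested in two corners, similar to those used in~\cite{DEE}. The first is the \emph{shift}
\[
 \ra{s_R}\vee\ra{s_U}=\ra{s_{R\cup U}} .
\]
Every vertex of its separator lies in $N(U)$ or in~$N(R)$. The second is the corner
\[
 \ra{s_R}\wedge\la{s_U}=\big(N[R]\sm U,\ (V\sm R)\cup N[U]\big)
\]
which replaces $\ra{s_R}$ when we \emph{uncross} it with~$\ra{s_U}$. The fact that this is a separation implies that
\begin{equation}\label{e:corner}
 N[z]\subseteq (R\sm U)\cup N(R)\quad\text{for every } z\in R\sm N[U].
\end{equation}

\subsection{Rails and tangles}\label{s:tangles}

Let $k$ and $L$ be positive integers. Call $G$ \emph{unbreakable} if every separation $(A,B)$ of order~$<k$ satisfies $|A|<Lk$ or $|B|<Lk$. If such a graph has at least $3Lk$ vertices, then orienting these separations towards their larger sides defines a tangle of order~$k$. We shall see that it suffices to prove Theorem~\ref{t:sets} for unbreakable graphs, where the absence of a rail is witnessed on the small side of a separation.

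Let us say that a set $A\subseteq V$ \emph{cuts off} a vertex $u$ from a vertex~$w$ if
\[
 u\in A,\quad w\notin A,\quad N(w)\cap A\subseteq\{u\},\quad |N(A)|\le k-1\quad\text{and}\quad |N[A]|\le Lk .
\]
Given a real number $t>0$, call $G$ \emph{$t$-fragmented} if every set of more than $t$ vertices contains two vertices one of which can be cut off from the other. Note that if $A$ cuts off $u$ from~$w$, it still does so after we delete some edges of~$G$.

\begin{lemma}\label{l:fragmented}
Every unbreakable graph without a $k$-joined set of more than $t$ vertices is $t$-fragmented.
\end{lemma}

\begin{proof}
Among more than $t$ vertices there are two, $u$ and $w$ say, that are not the ends of a $k$-rail. By Menger's theorem they are separated in $G-uw$ by a set~$S$ of at most $k-1$ other vertices, and of at most $k-2$ if $uw\in E$. Partition $V\sm S$ into sets $A\ni u$ and $B\ni w$ with no edge between them other than possibly~$uw$. Then $N(A)$ and $N(B)$ have at most $k-1$ vertices each. If $|N[A]|<Lk$, then $A$ cuts off $u$ from~$w$. If not, then $|V\sm A|<Lk$ since $G$ is unbreakable. As $N[B]\subseteq(V\sm A)\cup\{u\}$, the set $B$ then cuts off $w$ from~$u$.
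\end{proof}

\subsection{Regular pairs}

For non-empty sets $C,D$ of vertices, not necessarily disjoint, let $e(C,D)$ be the number of adjacent pairs in $C\times D$. The \emph{density} of $(C,D)$ is $e(C,D)/(|C||D|)$. The pair is \emph{$\theta$-regular} if its density differs by at most~$\theta$ from that of $(C',D')$ whenever $C'\subseteq C$ and $D'\subseteq D$ satisfy $|C'|\ge\theta|C|$ and $|D'|\ge\theta|D|$.

We need Szemer\'edi's regularity lemma~\cite{Szemeredi} for graphs that are dense only locally. A version of this kind appears in~\cite{HKPSSS}. Since we do not need classes of equal size, the usual proof is short enough to include.

\begin{lemma}\label{l:regular}
For all $M,\lambda,\theta>0$ there is an $M'$ with the following property. Let the vertices of a graph $G$ be partitioned into \emph{cells} so that the neighbours of the vertices of any one cell lie in at most $M$ cells. Let $b>0$ satisfy $2e(G)\le\lambda b$. Then every cell can be partitioned into at most $M'$ \emph{clusters} so that the sum of $|C||D|$ over all ordered pairs $(C,D)$ of clusters that are not $\theta$-regular is at most~$b$.
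\end{lemma}

\begin{proof}
The \emph{index} of a vertex partition is the sum of $e(C,D)^2/(|C||D|)$ over all ordered pairs of its classes, including those with $C=D$. It lies between $0$ and $2e(G)\le\lambda b$. Start with the partition into cells. As long as the sum in the lemma exceeds~$b$, choose for every irregular pair $(C,D)$ sets $C',D'$ witnessing this, and refine the partition by all these sets. By the Cauchy--Schwarz inequality the contribution of no pair to the index decreases, and that of an irregular pair increases by at least $\theta^2|C'||D'|\ge\theta^4|C||D|$. So there are at most $\lambda/\theta^4$ rounds.

Pairs without edges are regular. Hence if every cell has at most $m$ classes before a round, each class is cut by at most $2Mm$ sets, and every cell has at most $m4^{Mm}$ classes afterwards.
\end{proof}

\section{An inequality for crossing separations}\label{s:cross}

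In the graphs described after Theorem~\ref{t:rails}, a shared vertex can have degree well above~$k$ because many of its neighbours lie in a set~$R$, the unshared vertices of one copy of~$K_k$, for which $N(R)$ is small. In return, the vertices of $R$ have degree below the average. Our aim in this section is to show that such sets~$R$ always have to be paid for in this way, however they overlap.

Put
\[
 \delta:=2\gamma-1=7-4\sqrt3 .
\]
We shall use that $\delta>0.07$ and that $(1+\delta)^2=16\delta$, or equivalently $(1-\delta)^2=12\delta$. For $0\le s<1$ and $a\ge0$ let
\[
 h(s,a):=s-a\,\frac{s+\delta}{1-s}\,.
\]
Let us get a calculation out of the way first.

\begin{lemma}\label{l:calc}
Let $s,a>0$ satisfy $s+a\le1$, and let
\[
 F(m):=\delta s+(1-a-s)\min\{m,\delta\}\qquad(m\ge0).
\]
Then every $m\in[0,s]$ satisfies
\[
 a\,h(s,a)\ \le\ F(m)+\frac1a\int_m^sF(y)\,dy .
\]
\end{lemma}

\begin{proof}
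Write $h:=h(s,a)$ and $m_0:=\min\{s,\delta\}$. We first show that $ah\le F(m_0)$. If $s\ge\delta$, then $F(m_0)=\delta(1-a)$, and indeed
\[
 a(h+\delta)=\frac{(s+\delta)\,a(1-s-a)}{1-s}\le\frac{(s+\delta)(1-s)}4\le\frac{(1+\delta)^2}{16}=\delta .
\]
If $s<\delta$, then $h\le s(1-s-a)/(1-s)$ and $a\le1-s$ give $ah\le s(1-s-a)\le F(m_0)$.

As $F$ is positive and non-decreasing, this proves the lemma for $m\ge m_0$. On $[0,m_0]$ the right-hand side of our inequality is a concave function of~$m$, so it remains to consider $m=0$. Let $I:=\int_0^s\min\{y,\delta\}\,dy$. Since $I\le\delta s$, we have $\int_0^sF=\delta s^2+(1-a-s)I\ge(1-a)I$. It therefore suffices to show that
\begin{equation}\label{e:calc}
 a^2h\le a\delta s+(1-a)I .
\end{equation}

Suppose first that $s\le\delta$, so that $I=s^2/2$. Let $w:=a(1-a)\le1/4$. As $h\le s-a(s+\delta)$, we have $a^2h\le asw-a^3\delta$. On the other hand, the inequality of the arithmetic and geometric means gives
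\[
 a\delta s+\tfrac12(1-a)s^2+a^3\delta\ \ge\ as\big(\delta+\sqrt{2\delta w}\,\big)\ \ge\ asw\big(4\delta+2\sqrt{2\delta}\,\big)\ \ge\ asw .
\]
This proves~\eqref{e:calc}.

Suppose now that $s\ge\delta$, so that $I=\delta s-\delta^2/2$. The polynomial $3s^2-(1-\delta)s+\delta$ has discriminant zero and hence is non-negative. This means that $(s+\delta)/(1-s)\ge(3s+\delta)/2$, and so
\[
 a^2h\le(s-\delta)\big(a^2-\tfrac32a^3\big)+\delta\,(a^2-2a^3).
\]
Here $a^2-\frac32a^3\le\frac{16}{243}<\delta$. Moreover, $a^2-2a^3$ is at most $\frac1{32}$ for $a\le\frac14$ and at most $\frac1{27}$ for $a\ge\frac14$, so in either case it is at most $\delta(1+a)/2$. Hence
\[
 a^2h\le\delta(s-\delta)+\tfrac12\delta^2(1+a)=a\delta s+(1-a)I.\qedhere
\]
\end{proof}

In the following theorem one should think of $x_z$ as the degree of~$z$, measured in units of~$K$. The right-hand side of the inequality is then the amount by which the degrees in~$W$ fall short of $1+\delta=2\gamma$.

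\begin{theorem}\label{t:cross}
Let $H$ be a graph whose vertex set is the disjoint union of sets $W$ and~$P$. Let $K>0$, and write $\mu(X):=|X|/K$. Suppose that
\begin{itemize}\itemsep=0pt
\item for every $z\in W$ we are given a number $x_z$ with $0\le x_z\le\min\{1,\mu(N[z])\}$;
\item for every $p\in P$ we are given a set $R_p\subseteq W$ and a number $s_p$ such that, with $a_p:=\mu(N(R_p))$,
\[
 0\le s_p\le\mu(N(p)\cap R_p)\quad\text{and}\quad s_p+a_p\le1 .
\]
\end{itemize}
Then $s_p<1$ for all $p\in P$, and
\[
 \sum_{p\in P}h(s_p,a_p)\ \le\ \sum_{z\in W}(1+\delta-x_z).
\]
\end{theorem}

\begin{proof}
If $s_p>0$ then $p\in N(R_p)$, so $a_p>0$ and $s_p<1$.

Give every $z\in W$ an initial \emph{charge} of $1+\delta-x_z\ge\delta$, and every $p\in P$ a charge of~$0$. We shall move this charge along a chain of separations~$\ra{s_U}$ with $U\subseteq W$, starting with $U=\emptyset$. At any time call the vertices outside $N[U]$ \emph{fresh}, and for $X\subseteq W\sm U$ let $\partial X$ be the set of fresh vertices in~$N(X)$. If $\partial X\ne\emptyset$, the \emph{rate} of~$X$ is its current total charge divided by~$|\partial X|$. As long as there is a set $X\subseteq W\sm U$ with $\partial X\neq\emptyset$, we choose one of greatest rate, distribute all its charge evenly over~$\partial X$, and replace $U$ with $U\cup X$.

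The total charge never changes, no charge is ever negative, and a vertex loses charge only when it enters~$U$. So it suffices to show that every $p\in P$ ends up with a charge of at least $h(s_p,a_p)$. Fix~$p$, drop it as a subscript, and put $Z:=N(p)\cap R$. We may assume that $s>0$, as otherwise $h(s,a)\le0$. Let $F$ be as in Lemma~\ref{l:calc}.

Consider any time at which $p$ is fresh. Then $Z\cap U=\emptyset$, so $Z\subseteq R\sm U$ and
\[
 p\in\partial(R\sm U)\subseteq N(R).
\]
Thus the shift $\ra{s_R}\vee\ra{s_U}$ is a candidate for the next separation in our chain. In particular there is a next step, and its rate $\rho$ satisfies
\begin{equation}\label{e:rate}
 a\rho\ \ge\ \frac1K\cdot(\text{the current charge of }R\sm U).
\end{equation}
Let $\ell:=\mu(R\sm U)\ge s$, and let $m:=\mu(Z\sm N[U])$ measure the fresh part of~$Z$. We now uncross $\ra{s_R}$ with~$\ra{s_U}$. By~\eqref{e:corner}, every fresh $z\in Z$ satisfies $x_z\le\ell+a$. Writing $\bar m:=\min\{m,\delta\}$, we find that the initial charge of $R\sm U$, divided by~$K$, is at least
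\begin{equation}\label{e:initial}
 \delta\ell+m\max\{0,1-a-\ell\}\ \ge\ \delta s+\bar m(\ell-s)+\bar m(1-a-\ell)\ =\ F(m).
\end{equation}
In particular, $\rho\ge F(m)/a$.

As the process cannot stop while $p$ is fresh, there is a step in which $p$ ceases to be fresh. Let $\rho^*$ be its rate, which is the charge that $p$ receives, and let $m^*$ be the value of~$m$ just before that step. Consider an earlier step, in which $m$ drops from $m'$ to~$m''$, say. No vertex of $Z$ enters~$U$ in this step, since $p$ stays fresh. So each of the $(m'-m'')K$ vertices of~$Z$ that cease to be fresh receives a charge of at least $F(m')/a$. Since $F$ is non-decreasing, they receive at least $\frac Ka\int_{m''}^{m'}F$ in total. All this charge is still on $Z\subseteq R\sm U$ just before $p$ ceases to be fresh. By \eqref{e:rate} and~\eqref{e:initial}, therefore,
\[
 a\rho^*\ \ge\ F(m^*)+\frac1a\int_{m^*}^{\mu(Z)}F(y)\,dy .
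\]
As $\mu(Z)\ge s$, Lemma~\ref{l:calc} with $m=\min\{m^*,s\}$ now gives $\rho^*\ge h(s,a)$.
\end{proof}

\section{Forcing rails and joined sets}\label{s:force}

Throughout this section let $L\ge25$ be an integer and $\eps:=1/L$. The notions from Section~\ref{s:tangles} refer to this~$L$. A quantity is \emph{bounded} if it is at most some function of $L$ alone. We shall derive Theorem~\ref{t:sets} from the following statement.

\begin{theorem}\label{t:fragmented}
There is a $\beta>0$, depending only on~$L$, such that for every~$k$ every $\beta k$-fragmented graph on $n$ vertices has at most $(\gamma+10\eps)kn$ edges.
\end{theorem}

Let such a graph be given, with vertex set~$V\neq\emptyset$. We assume that $\beta\le\eps$; its value will be fixed in~\eqref{e:beta}, and none of the bounds obtained before then depends on it.

We cannot apply Theorem~\ref{t:cross} to this graph itself, because one vertex may profit from several unrelated sets~$R$. Indeed, each of the shared vertices in our examples profits from two. So our first task is to find the dense places of the graph, and to split every vertex into one `port' for each group of nearby such places that it belongs to.

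\subsection{Spots and ports}

A \emph{$g$-spot} is a non-empty subgraph with at most $gk$ vertices and minimum degree at least~$k/g$. Given a set $\Q$ of spots, we call an edge \emph{loose} if it lies in none of them, and we call its ends \emph{loose neighbours} of each other.

\begin{lemma}\label{l:spots}
By deleting at most $4\eps kn$ edges we can obtain a graph~$G$ with a set $\Q$ of edge-disjoint $g$-spots, for some bounded integer~$g$, such that the following statements hold with $T:=L^2g^2$.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] Every vertex of $G$ that is not isolated can be cut off from some other vertex. In particular, $G$ has maximum degree at most~$Lk$.
\item[\rm(ii)] Every vertex has at most $\eps k/T$ loose neighbours in any one spot of~$\Q$.
\item[\rm(iii)] If $|N[A]|\le Lk$, then at most $\eps k$ vertices of $A$ are incident with a loose edge.
\end{enumerate}
\end{lemma}

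\begin{proof}
At most $\beta k\le\eps k$ vertices cannot be cut off from any other vertex. Deleting the at most $\eps kn$ edges at these vertices ensures~(i), and further deletions will not affect this.

Let $g_0:=L$ and $g_{i+1}:=2L^6g_i^3$. Choose sets $\Q_0\subseteq\Q_1\subseteq\ldots$ so that $\Q_i$ is a maximal set of edge-disjoint $g_i$-spots. As there are at most $Lkn$ edges, there is an $i<L^2$ such that the spots in $\Q_{i+1}\sm\Q_i$ have at most $\eps kn$ edges in total. Delete these edges, and put $\Q:=\Q_i$, $g:=g_i$ and $g':=g_{i+1}$. The loose edges now contain no $g'$-spot. Removing vertices of small degree one by one, we see that
\begin{equation}\label{e:loose}
 \text{every set $Y$ of at most $g'k$ vertices spans at most $|Y|k/g'$ loose edges.}
\end{equation}

For $Q\in\Q$ let $Y_Q$ consist of the vertices of~$Q$ and all the vertices with more than $\eps k/T$ loose neighbours in~$Q$. By~(i) we have
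\[
 |Y_Q|\le|Q|\,(1+L^2T)\le2L^4g^2|Q|\le g'k .
\]
Every vertex lies in at most $Lg$ spots of~$\Q$, so $\sum_{Q}|Q|\le Lgn$. Hence by~\eqref{e:loose} the sets $Y_Q$ span at most $2L^5g^3kn/g'=\eps kn$ loose edges in total. Deleting these ensures~(ii).

Finally, as long as some vertex is incident with at least one but fewer than $\eps k$ loose edges, delete them. This removes at most $\eps kn$ edges. If $|N[A]|\le Lk$, then by~\eqref{e:loose} at most $Lk^2/g'$ loose edges have an end in~$A$. So at most $2Lk/(\eps g')\le\eps k$ vertices of~$A$ are incident with a loose edge.
\end{proof}

From now on we work with this graph~$G$, which is still $\beta k$-fragmented, and by a \emph{spot} we mean an element of~$\Q$. Every vertex lies in at most $Lg$ spots, so there are at most $Lg^2n/k$ spots. A spot that meets a set~$A$ has at least $k/g$ vertices in~$N[A]$. Hence
\begin{equation}\label{e:fewspots}
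 \text{if $|N[A]|\le Lk$, then at most $T$ spots meet $A$.}
\end{equation}

Let $\Gamma$ be the graph on~$\Q$ in which two spots are adjacent if they share at least $\eps k/T^3$ vertices. Its maximum degree is at most $Lg^2T^3/\eps$, and hence bounded. For $v\in V$, partition the spots containing~$v$ as finely as possible subject to the condition that any two of them at distance at most~$T$ in~$\Gamma$ lie in the same class. A \emph{port at~$v$} is a pair $(v,\T)$ where $\T$ is one of these classes; we call $\T$ its \emph{type}. Note that a spot~$Q$ lies in the types of exactly $|Q|$ ports, one at each of its vertices.

Let $G^*$ be the graph on the set of all ports that has, for every edge $vw$ of a spot~$Q$, an edge between those ports at $v$ and at~$w$ whose types contain~$Q$. Thus $G^*$ arises from~$G$ by deleting the loose edges and splitting vertices. We write $\sigma(v)$ for the number of loose edges at~$v$, so that
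\begin{equation}\label{e:edges}
 2e(G)=2e(G^*)+\sum_{v\in V}\sigma(v).
\end{equation}
Call $v$ \emph{plain} if $\sigma(v)=0$ and there is at most one port at~$v$. A port is \emph{plain} if its vertex is.

Put two ports in the same \emph{cell} if they have the same type and are either both plain or both not plain. The ports in a cell are at distinct vertices, and there are at most $gk$ of them. Any two spots in a type have distance at most $LgT$ in~$\Gamma$, so every spot lies in a bounded number of types. The types of adjacent ports share a spot. Hence there is a bounded $M\ge1$ such that there are at most $Mn/k$ cells, and the neighbours of the ports in any one cell lie in at most $M$ cells.

Let $\theta:=\eps/(MTg)$. We apply Lemma~\ref{l:regular} to~$G^*$ with $b=\eps kn$ and $\lambda=L^2$, to partition every cell into a bounded number of clusters. For clusters $C$ and~$D$, possibly equal, write $C\sim D$ if $(C,D)$ is $\theta$-regular of density greater than~$\theta$. In that case their types share a spot, and
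\begin{equation}\label{e:dense}
 \begin{minipage}[c]{0.8\textwidth}
 $G^*$ has an edge between any two sets $C'\subseteq C$ and $D'\subseteq D$ with $|C'|\ge\theta|C|$ and $|D'|\ge\theta|D|$.
 \end{minipage}
\end{equation}
There are at most $Lgn$ ports, so the ordered pairs of density at most~$\theta$ contribute at most $\theta\cdot Lgn\cdot Mgk\le\eps kn$ to the sum of all the $e(C,D)$. The irregular pairs contribute at most $\eps kn$ too. Summing over ordered pairs, we thus have
\begin{equation}\label{e:densesum}
 \sum_{C\sim D}e(C,D)\ \ge\ 2e(G^*)-2\eps kn .
\end{equation}

The graph to which we shall apply Theorem~\ref{t:cross} is the graph~$H$ on the set of all ports in which two distinct ports are adjacent if their clusters satisfy $C\sim D$. Our unit will be
\[
 K:=(1+6\eps)k .
\]

\subsection{Loads and savings}

We would like to say that if two ports have about the same number of neighbours in every cluster, then separating them costs about as much as their degree. This can fail if their neighbours lie in a cluster whose entire neighbourhood is small enough to be part of the separator. We therefore count the edges at such clusters unevenly.

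Call a cluster $C$ \emph{thin} if its ports are plain and $\sum_{D\sim C}|D|\le K$. Write $d(p,D)$ for the number of neighbours in~$G^*$ that a port~$p$ has in a cluster~$D$. For $p\in C$ let $y(p,D):=0$ if $C\not\sim D$, and if $C\sim D$ let
\[
 y(p,D):=\begin{cases}
 |D| & \text{if $C$ is thin;}\\
 \max\{0,\,2d(p,D)-|D|\} & \text{if $D$ is thin but $C$ is not;}\\
 d(p,D) & \text{if neither is thin.}
 \end{cases}
\]
Then $0\le y(p,D)\le|D|$, and $y(p,D)\le d(p,D)$ unless $C$ is thin. For a union $Y$ of clusters let $y(p,Y)$ be the sum of the $y(p,D)$ with $D\subseteq Y$, and let $x(p)$ be the sum of all the $y(p,D)$. The \emph{load} of a vertex~$u$ with ports $p_1,\dots,p_r$ is
\[
 \Lambda(u):=\sigma(u)+x(p_1)+\dots+x(p_r).
\]
It is at most $K$ if $u$ has a port in a thin cluster, and at most the degree of~$u$ otherwise. In either case, $\Lambda(u)\le Lk$.

Whenever $C\sim D$, each of the cases in the definition of~$y$ gives
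\[
 \sum_{p\in C}y(p,D)+\sum_{q\in D}y(q,C)\ \ge\ 2e(C,D).
\]
So by \eqref{e:edges} and~\eqref{e:densesum},
\begin{equation}\label{e:load}
 2e(G)\ \le\ \sum_{u\in V}\Lambda(u)+2\eps kn .
\end{equation}

If $R$ is a union of clusters, then so is $N_H(R)$. The \emph{saving} of a port~$p$ that is not plain is
\[
 s(p):=\max_R\,\big(\,y(p,N_H[R])-|N_H(R)|\,\big),
\]
where $R$ ranges over all the unions of clusters of plain ports, including $R=\emptyset$. Let $R_p$ attain this maximum. As $y(p,N_H(R_p))\le|N_H(R_p)|$, we have
\begin{equation}\label{e:saving}
 0\le s(p)\le y(p,R_p)\le|N_H(p)\cap R_p|
 \quad\text{and}\quad
 |N_H(R_p)|\le x(p)-s(p).
\end{equation}

Call two ports $p,q$ \emph{twins} if they lie in the same cluster and
\[
 \big\lfloor d(p,D)/(\theta|D|)\big\rfloor=\big\lfloor d(q,D)/(\theta|D|)\big\rfloor
\]
for every cluster~$D$. This is an equivalence relation. Since the ports in a cluster have their neighbours in a bounded number of clusters, it has at most $M''n/k$ classes, for some $M''\ge1$ that depends only on~$L$. We can now fix
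\begin{equation}\label{e:beta}
 \beta:=\eps/(LM'').
\end{equation}

A port $p$ at $u$ is \emph{good} if it has a twin at a vertex from which $u$ can be cut off. A vertex is \emph{good} if all its ports are. As $G$ is $\beta k$-fragmented, every class of twins contains at most $\beta k$ ports that are not good. So all but at most $\eps n/L$ vertices are good, and \eqref{e:load} yields
\begin{equation}\label{e:goodload}
 2e(G)\ \le\ \sum_{u\text{ good}}\Lambda(u)+3\eps kn .
\end{equation}

When we cut off a good vertex from a twin of one of its ports, we cannot make any saving at that port. The next lemma makes this precise.

\begin{lemma}\label{l:key}
Let $u$ be a good vertex, and let $p_1,\dots,p_r$ be its ports in any order, where $r\ge0$. Then
\[
 \Lambda(u)\ \le\ K+\sum_{j=2}^r s(p_j).
\]
\end{lemma}

\begin{proof}
Suppose first that $r=0$. We may assume that $u$ is not isolated, so some set~$A$ cuts it off from another vertex. All the edges at $u$ are loose, so $\Lambda(u)\le|N(A)|+\eps k\le K$ by Lemma~\ref{l:spots}\,(iii). If $u$ has a port in a thin cluster, then $\Lambda(u)\le K$ too. So we may assume that $r\ge1$, and that no $p_j$ lies in a thin cluster.

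Let $q$ be a twin of~$p_1$, at a vertex~$w$ say, such that some set $A$ cuts off $u$ from~$w$. Let $\A$ be the set of spots that meet~$A$. Then $|\A|\le T$ by~\eqref{e:fewspots}. Let $X$ be the set of vertices that lie in two distinct spots of~$\A$ which are not adjacent in~$\Gamma$. By the definition of~$\Gamma$ we have $|X|\le\eps k/T$. Let $A'$ be the set of plain vertices in $A\sm X$, and put
\[
 S:=N[A]\sm A'\quad\text{and}\quad B:=V\sm N[A].
\]
A vertex of $A\sm X$ has at most one port, since its spots are pairwise adjacent in~$\Gamma$. So it lies in~$A'$ unless it is incident with a loose edge. By Lemma~\ref{l:spots}\,(iii), therefore, $|S|\le k-1+2\eps k$.

For $j=1,\dots,r$ let $\A_j$ consist of the spots in those components of $\Gamma[\A]$ that meet the type of~$p_j$. It contains that type, as $u\in A$. The components of $\Gamma[\A]$ have diameter less than~$T$, so by the definition of ports the sets $\A_j$ are disjoint. Let $\Pi_j$ be the set of ports whose type meets~$\A_j$. This is a union of clusters, and it contains every cluster~$D$ with $y(p_j,D)>0$. Since $\sum_j|\Pi_j|\le\sum_{Q\in\A}|Q|\le Tgk$, we have
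\begin{equation}\label{e:Pi}
 \theta\sum_j|\Pi_j|\le\eps k .
\end{equation}
Partition $\Pi_j$ into the sets $A_j$, $S_j$ and~$B_j$ of its ports at vertices in $A'$, $S$ and~$B$, respectively. No edge of $G^*$ joins $A_j$ to~$B_j$, and $p_j$ has no neighbour in~$B_j$.

Let us bound $\sum_j|S_j|$. A vertex of $S\sm X$ contributes at most~$1$ to this sum, because its spots in~$\A$ all belong to the same one of its ports and to the same component of~$\Gamma[\A]$. A vertex of~$X$ contributes at most~$T$. A vertex in no spot of~$\A$ contributes nothing. The loose neighbours of~$u$ are not plain and hence lie in~$S$, and by Lemma~\ref{l:spots}\,(ii) at most $\eps k$ of them lie in a spot of~$\A$. Therefore
\begin{equation}\label{e:S}
 \sigma(u)+\sum_j|S_j|\ \le\ |S|+T|X|+\eps k\ \le\ k-1+4\eps k .
\end{equation}

Call a cluster $D\subseteq\Pi_j$ \emph{inner} if $|D\cap A_j|\ge\theta|D|$. Such a cluster contains a port at a vertex of~$A'$. So its ports are plain, and its type consists of pairwise adjacent spots in~$\A$ and hence is a subset of~$\A_j$. Together with~\eqref{e:dense} this shows that
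\begin{equation}\label{e:inner}
 \text{if $D\subseteq\Pi_j$ is inner and $D'\sim D$, then $D'\subseteq\Pi_j$ and $|D'\cap B_j|<\theta|D'|$.}
\end{equation}

Consider first any $j\ge2$. Let $R$ be the union of the inner clusters in~$\Pi_j$. By~\eqref{e:inner}, every cluster $D\subseteq N_H(R)$ lies in~$\Pi_j$ and, not being inner, satisfies $|D|\le|D\cap S_j|+2\theta|D|$. Every cluster $D\subseteq\Pi_j\sm N_H[R]$ is not inner either, so $y(p_j,D)\le d(p_j,D)\le|D\cap S_j|+\theta|D|$. By the definition of~$s(p_j)$ we obtain
\begin{equation}\label{e:others}
 x(p_j)-s(p_j)\ \le\ |N_H(R)|+y\big(p_j,\Pi_j\sm N_H[R]\big)\ \le\ |S_j|+2\theta|\Pi_j| .
\end{equation}

It remains to consider~$p_1$. Since $N(w)\cap A\subseteq\{u\}$, any neighbour of $q$ in~$A_1$ is a port at~$u$, and there is at most one such neighbour. Let $\iota_D$ be the number of neighbours of~$q$ in $D\cap A_1$, so that $\sum_D\iota_D\le1$. We claim that every cluster $D\subseteq\Pi_1$ satisfies
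\begin{equation}\label{e:claim}
 y(p_1,D)\ \le\ |D\cap S_1|+2\theta|D|+\iota_D .
\end{equation}
If $D$ is not inner, this follows from $y(p_1,D)\le d(p_1,D)$ as above. If $|D\cap B_1|<\theta|D|$, it follows from
\[
 d(p_1,D)\le d(q,D)+\theta|D|\le|D\cap S_1|+|D\cap B_1|+\iota_D+\theta|D| .
\]
So suppose that $D$ is inner and $|D\cap B_1|\ge\theta|D|$. By \eqref{e:inner} and~\eqref{e:dense}, every $D'\sim D$ lies in~$\Pi_1$ and has fewer than $\theta|D'|$ ports in each of $A_1$ and~$B_1$. Hence
\[
 \sum_{D'\sim D}|D'|\ \le\ |S_1|+2\theta|\Pi_1|\ \le\ K
\]
by \eqref{e:Pi} and~\eqref{e:S}, so $D$ is thin. A common neighbour of $p_1$ and~$q$ in~$D$ is not a port at~$u$, so it lies neither in $A_1$ nor in~$B_1$. Thus
\[
 |D\cap S_1|\ \ge\ d(p_1,D)+d(q,D)-|D|\ \ge\ 2d(p_1,D)-|D|-\theta|D| ,
\]
which completes the proof of~\eqref{e:claim}.

Summing \eqref{e:claim} over all~$D$ gives $x(p_1)\le|S_1|+2\theta|\Pi_1|+1$. With \eqref{e:Pi}, \eqref{e:S} and~\eqref{e:others} we conclude that
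\[
 \Lambda(u)-\sum_{j\ge2}s(p_j)\ \le\ \sigma(u)+\sum_j|S_j|+2\theta\sum_j|\Pi_j|+1\ \le\ K.\qedhere
\]
\end{proof}

\subsection{Counting the edges}

We now have everything in place to apply Theorem~\ref{t:cross}.

\begin{proof}[\bf Proof of Theorem~\ref{t:fragmented}]
Let $W$ be the set of plain ports, and $P$ the set of all other ports. For a port $z\in W$ at a good vertex let $x_z:=x(z)/K$. This is at most~$1$ by Lemma~\ref{l:key}, and at most $|N_H[z]|/K$ by the definition of~$x(z)$. For a port $p\in P$ at a good vertex we take the set $R_p$ from~\eqref{e:saving}, and put $s_p:=s(p)/K$ and $a_p:=|N_H(R_p)|/K$. For the ports at all other vertices we use $x_z:=0$, or $R_p:=\emptyset$ and $s_p=a_p=0$, instead.

Consider a good vertex~$u$ with ports $p_1,\dots,p_r\in P$, where $r\ge1$, numbered so that $s_{p_1}$ is largest. By \eqref{e:saving} and Lemma~\ref{l:key},
\[
 \sum_ja_{p_j}\ \le\ \frac1K\sum_j\big(x(p_j)-s(p_j)\big)\ \le\ 1-s_{p_1}.
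\]
In particular $s_{p_j}+a_{p_j}\le1$ for all~$j$, so the premise of Theorem~\ref{t:cross} holds for~$H$. Since $(s+\delta)/(1-s)$ increases with~$s$, we also obtain
\[
 \sum_jh(s_{p_j},a_{p_j})\ \ge\ \sum_js_{p_j}-\frac{s_{p_1}+\delta}{1-s_{p_1}}\sum_ja_{p_j}\ \ge\ \sum_{j\ge2}s_{p_j}-\delta .
\]
Using Lemma~\ref{l:key} once more, we deduce that
\[
 \Lambda(u)/K\ \le\ 1+\delta+\sum_jh(s_{p_j},a_{p_j}).
\]
By that lemma, this inequality also holds for good vertices without any ports.

Every other good vertex $u$ has a single port $z\in W$, and $\Lambda(u)/K=x_z$. As $h(0,0)=0$, Theorem~\ref{t:cross} now yields
\[
 \frac1K\sum_{u\text{ good}}\Lambda(u)\ \le\ (1+\delta)(n-|W|)+\sum_{p\in P}h(s_p,a_p)+\sum_{z\in W}x_z\ \le\ (1+\delta)n\ =\ 2\gamma n .
\]
By \eqref{e:goodload} and Lemma~\ref{l:spots}, the graph we started with has at most
\[
 \gamma(1+6\eps)kn+\tfrac32\eps kn+4\eps kn\ \le\ (\gamma+10\eps)kn
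\]
edges.
\end{proof}

To pass from unbreakable graphs to arbitrary ones we use an induction of the kind introduced by Mader~\cite{Mader72}.

\begin{proof}[\bf Proof of Theorem~\ref{t:sets}]
Let $L\ge25$ and $\eps=1/L$ be as before, let $\beta$ be given by Theorem~\ref{t:fragmented}, and put $c:=\gamma+11\eps<1$. Let $G$ be any graph on $n$ vertices that has no $k$-joined set of more than $\beta k$ vertices. Since $L$ can be chosen arbitrarily large, it suffices to show that $e(G)\le ckn$.

If $G$ is unbreakable, then $e(G)\le(c-\eps)kn$ by Lemma~\ref{l:fragmented} and Theorem~\ref{t:fragmented}. This includes the case of $n<Lk$. For $n\ge Lk$ we show by induction on~$n$ that even
\[
 e(G)\le ck(n-k).
\]
If $G$ is unbreakable, this holds because $\eps n\ge k\ge ck$. If not, then $G$ has a separation $(A,B)$ of order~$<k$ with $|A|,|B|\ge Lk$. Both $G[A]$ and $G[B]$ have fewer vertices than~$G$, and any set that is $k$-joined in one of them is $k$-joined in~$G$. So by the induction hypothesis,
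\[
 e(G)\le e(G[A])+e(G[B])\le ck\,(|A|+|B|-2k)\le ck(n-k).\qedhere
\]
\end{proof}

\section{Density parameters}\label{s:density}

It remains to show that the constant~$\gamma$ in Theorem~\ref{t:sets} cannot be lowered, even if we ask for just one $k$-rail.

Let $1\le a\le k-1$ be integers. Take $a+1$ disjoint complete graphs $Q_0,\dots,Q_a$ on $k-a$ vertices each. For every set $\{i,j\}$ of two indices add a new vertex $v_{ij}$, and join it to all the vertices of $Q_i$ and of~$Q_j$. Call the resulting graph~$G_{k,a}$.

\begin{lemma}\label{l:example}
The graph $G_{k,a}$ contains no $k$-rail, and
\[
 \frac{e(G_{k,a})}{|G_{k,a}|}\ =\ \frac{k(k-1)-a(a-1)}{2k-a}\,.
\]
\end{lemma}

\begin{proof}
The vertices in the $Q_i$ have degree $k-1$. So the ends of any $k$-rail would be two of the new vertices, and we can name them as $v_{ij}$ and $v_{i'j'}$ with $i\notin\{i',j'\}$. The neighbourhood of $V(Q_i)\cup\{v_{ij}\}$ consists of the $k-a$ vertices of~$Q_j$ and the $a-1$ vertices $v_{il}$ with $l\ne i,j$. These $k-1$ vertices do not include~$v_{i'j'}$, and they separate it from~$v_{ij}$. Hence there is no $k$-rail.

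The graph has $(a+1)(k-a/2)$ vertices and $(a+1)\big(\binom k2-\binom a2\big)$ edges.
\end{proof}

For $k=20$ and $a=6$, for example, the ratio in Lemma~\ref{l:example} is $350/34$, which already exceeds the lower bound of $378/37$ in~\eqref{e:old}.

\begin{proof}[\bf Proof of Theorem~\ref{t:rails}]
Given $\eps>0$, let $\beta$ be as in Theorem~\ref{t:sets}. If $k\ge1/\beta$, then a $k$-joined set of more than $\beta k$ vertices contains the two ends of a $k$-rail. Hence $c_k\le(\gamma+\eps)k$ for all such~$k$.

For the lower bound let $k\ge2$ and $a:=\lceil\gamma k/2\rceil$, so that $1\le a\le k-1$. As $\gamma^2/4=2\gamma-1$, we have $k^2-a^2=\gamma k(2k-a)-(a-\gamma k/2)^2$. Lemma~\ref{l:example} thus gives
\[
 c_k\ \ge\ \frac{e(G_{k,a})}{|G_{k,a}|}\ =\ \gamma k-\frac{(a-\gamma k/2)^2+k-a}{2k-a}\ \ge\ \gamma k-1.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{c:invariants}]
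A graph $G$ has no $k$-rail for $k=\bar\kappa(G)+1$, so $d(G)\le2c_k$. By~\eqref{e:old}, this $k$ tends to infinity with~$d(G)$. Hence $d(G)\le(2\gamma+o(1))\,\bar\kappa(G)$ by Theorem~\ref{t:rails}, and $1/(2\gamma)=(2+\sqrt3)/4$. The graphs $G_{k,a}$ used in the previous proof have $\bar\kappa<k$ and average degree at least $2\gamma k-2$, so this constant is best possible.
\end{proof}

Finally, note that our upper bound holds for every~$n$, and that $G_{k,a}$ has at most $k^2$ vertices. Taking disjoint copies of it and adding isolated vertices, we therefore obtain
\[
 f_k(n)=\big(4-2\sqrt3+o(1)\big)\,kn
\]
whenever both $k$ and $n/k^2$ tend to infinity.

\end{document}
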